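\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HF}{HF}

\begin{document}

\title[Quadratic Gorenstein algebras from one syzygy]{Surprising quadratic Gorenstein algebras from one explicit syzygy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m\ge2$ and let $k$ be a field of characteristic $0$ or greater than $2m+1$. McCullough and Seceleanu constructed a non-Koszul, quadratic, Artinian, Gorenstein $k$-algebra whose defining ideal has a minimal syzygy of degree $m+2$ and whose Hilbert function is not unimodal when $m\ge7$. We give a short proof of their theorem, valid in characteristic $0$ or greater than $(m+1)/2$. It starts from the squares of $2m$ variables and the quadric $x_1y_1+\cdots+x_my_m$. One explicit syzygy rules out both the Koszul property and, for $m\ge3$, subadditivity. Non-unimodality comes down to one quadratic inequality.

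Adding a monomial relation when $m=2$ gives, over any field, a non-Koszul quadratic Gorenstein algebra of regularity $3$ and codimension $8$. No machine computation is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and let $A$ be a standard graded Artinian $k$-algebra defined by quadrics. Write $t_i(A)$ for the largest shift in the $i$-th step of its minimal free resolution over the polynomial ring. When $A$ is a complete intersection, it is Koszul, its Hilbert function is unimodal, and it has the \emph{subadditivity property} $t_{a+b}(A)\le t_a(A)+t_b(A)$. The title result of McCullough and Seceleanu \cite[Theorem 4.3]{MS} is that a quadratic Gorenstein algebra can lose all three properties at once. Non-Koszul examples and non-unimodal examples were already known separately; see \cite{MSS1} and \cite{GZ}. In Section~\ref{main} we prove the full statement of their theorem, with the same numerical invariants and a weaker hypothesis on $k$.

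The proof in \cite{MS} idealizes the ring defined by the squares of $2m$ variables and the square of their sum, a relative of an example of Caviglia \cite[Example 4.4]{EHU}. It quotes the strong Lefschetz property of monomial complete intersections, and it uses linkage to control the resolution of this ring over the polynomial ring. (Such resolutions are described in detail in \cite{MM,DGH}.) Failure of the Koszul property comes from \cite{ACI} for $m\ge3$ and from Macaulay2 for $m=2$. It is passed to the idealization by a theorem of \cite{MSS1} that rests on Gulliksen's formula for Poincar\'e series. Non-unimodality is checked numerically for $7\le m\le10$, and then by an estimate that depends on the parity of $m$.

We keep the idealization but change the last quadric to $q=x_1y_1+\cdots+x_my_m$. The proof then shortens in three places. First, $x_1\cdots x_m$ visibly annihilates $q$ modulo the squares. This syzygy survives in the idealization, where it gives both the lower bound for $t_2$ and the failure of the Koszul property, for every $m\ge2$. Second, the canonical module is a second syzygy over the ring defined by the squares, so a degree count shows that it is linearly presented. Third, the Hilbert function has a dip at its center for every $m\ge7$, which is detected by a second difference. The one rank statement that we need has a direct proof of a few lines. Beyond textbook facts, we quote only a general necessary condition for an algebra to be Koszul (Theorem~\ref{criterion}).

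The quadric $q$ and its syzygy are borrowed from the exterior algebra. McCullough \cite{Mc} used their analogues there to obtain principal ideals of large regularity, and Nguyen \cite{Ng} used them to show that the quotients are not Koszul. Our rank computation is a special case of the classical $\mathfrak{sl}_2$ argument with raising and lowering operators, as in \cite{Pr}.

In Section~\ref{eight} the same method gives a non-Koszul quadratic Gorenstein algebra of regularity $3$ and codimension $8$ over any field. Such an algebra was first obtained in characteristic $0$ in \cite[Theorem 3.2]{MS}, by machine computation with a different ring. The remaining results of \cite{MS} are independent of these two, and we do not revisit them.

\section{Background}

Let $S$ be a standard graded polynomial ring over $k$. Let $R=S/I$ be Artinian and \emph{quadratic}, so that $I$ is generated by linearly independent quadrics $f_1,\dots,f_s$. We write $\HF_R(i)=\dim_kR_i$ and $t_i(R)=\sup\{j\mid \Tor_i^S(R,k)_j\ne0\}$. Then $\codim(R)=\HF_R(1)$ and $t_1(R)=2$, and $\reg(R)$ is the largest $i$ with $R_i\ne0$.

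The \emph{weak Lefschetz property}, which is implied by the strong one, asks for a linear form $\ell$ such that every map $\ell\colon R_i\to R_{i+1}$ is injective or surjective. It forces $\HF_R$ to be unimodal, because once $R/\ell R$ vanishes in some degree it vanishes in all higher degrees.

A \emph{syzygy of degree $d$} of $I$ is a tuple $(a_1,\dots,a_s)$ of forms of degree $d-2$ with $\sum a_if_i=0$. Those of degree $3$ are called \emph{linear}, and the \emph{Koszul syzygies} are the tuples $f_ie_j-f_je_i$. The ring $R$ is \emph{Koszul} if the minimal free resolution of $k$ over $R$ is linear. We use the following test, as do Mastroeni, Schenck, and Stillman in \cite{MSS2}.

\begin{thm}[{\cite[Proposition 2.8]{Ma}}]\label{criterion}
If $S/I$ is Koszul, then the syzygy module of $I$ is generated by linear syzygies and Koszul syzygies.
\end{thm}

Call a syzygy of degree $d$ \emph{essential} if it lies outside the submodule generated by the Koszul syzygies and the syzygies of degree less than $d$. Such a syzygy shows that $t_2(R)\ge d$. If $d\ge4$, it also shows that $R$ is not Koszul.

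Let $R^\vee=\Hom_k(R,k)$ be the canonical module, with $(r\phi)(r')=\phi(rr')$. Put $m=\reg(R)$ and $M=R^\vee(-m-1)$, so that $M_i$ is the dual of $R_{m+1-i}$. As in \cite{MSS1}, $R$ is \emph{superlevel} if the $R$-module $M$ is generated in degree $1$ with relations in degree $2$. The \emph{idealization} $R\ltimes M$ is the $R$-algebra $R\oplus M$ in which $M^2=0$. Part (1) below is due to \cite{MSS1}, and the bound in (2) is also used in \cite{MS}. We include the proofs.

\begin{prop}\label{idealize}
Let $R=S/I$ be Artinian, quadratic, and superlevel, with $\reg(R)=m$ and $\codim(R)\ge2$. Set $A=R\ltimes M$.
\begin{enumerate}
\item $A$ is a standard graded, quadratic, Artinian, Gorenstein algebra with $\HF_A(i)=\HF_R(i)+\HF_R(m+1-i)$ and $\reg(A)=m+1$.
\item $t_2(A)\le m+2$.
\item If $I$ has an essential syzygy of degree $d\ge4$, then $t_2(A)\ge d$ and $A$ is not Koszul.
\end{enumerate}
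\end{prop}

\begin{proof}
(1) The Hilbert function and the regularity are clear. The linear form $(r,\phi)\mapsto\phi(1)$ sends the product $(r,\phi)(r',\phi')$ to $\phi(r')+\phi'(r)$. This pairing on $A$ is perfect, so $A$ is Gorenstein. Let $T=S[w_1,\dots,w_n]$, with one new variable for each element of a basis of $M_1$. Since $R$ is superlevel, $A=T/J$, where $J$ is generated by $I$, the products $w_iw_j$, and the relations $\sum\ell_iw_i$ of $M$, with $\ell_i\in S_1$. So $J$ is generated by linearly independent quadrics $f_1,\dots,f_s,g_1,\dots,g_u$ with every $g_j\in(w_1,\dots,w_n)$.

(2) We compute $\Tor^T(A,k)$ from the Koszul complex $A\otimes\bigwedge A_1$. The term $A\otimes\bigwedge^2A_1$ vanishes above degree $m+3$. In degree $m+3$ it is spanned by the elements $\sigma\otimes v_a\wedge v_b$, where $\sigma$ spans $A_{m+1}$ and $v_1,\dots,v_c$ is a basis of $A_1$. As $c\ge3$, we may pick $e\notin\{a,b\}$. The perfect pairing provides $z\in A_m$ with $v_ez=\sigma$ and $v_az=v_bz=0$. Then $\sigma\otimes v_a\wedge v_b$ is the boundary of $z\otimes v_e\wedge v_a\wedge v_b$.

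(3) Consider the $T$-linear map $T^{s+u}\to S^s$ that sets all $w_i=0$ and keeps the first $s$ coordinates. It sends syzygies of $J$ to syzygies of $I$ of the same degree, and Koszul syzygies to Koszul syzygies or to zero. If $z$ is a syzygy of $I$, then $(z,0)$ is a syzygy of $J$ that maps to $z$. Hence $(z,0)$ is essential whenever $z$ is, and Theorem~\ref{criterion} applies.
\end{proof}

\section{One syzygy rules out subadditivity and the Koszul property}\label{main}

In this section $m\ge2$, and $k$ has characteristic $0$ or greater than $(m+1)/2$. Set
\begin{gather*}
S=k[x_1,\dots,x_m,y_1,\dots,y_m],\qquad C=(x_1^2,\dots,x_m^2,y_1^2,\dots,y_m^2),\\
q=x_1y_1+\cdots+x_my_m,\qquad I=C+(q),\qquad B=S/C,\qquad R=S/I.
\end{gather*}
The squarefree monomials form a basis of $B$. We also put
\[
h_i=\max\left\{\binom{2m}{i}-\binom{2m}{i-2},\,0\right\},
\]
which is positive exactly when $0\le i\le m$.

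\begin{lem}\label{base}
With this notation, the following hold.
\begin{enumerate}
\item Multiplication by $q$ is injective on $B_i$ for $i\le m-1$.
\item $\HF_R(i)=h_i$ for all $i$. In particular, $\reg(R)=m$.
\item $I$ has an essential syzygy of degree $m+2$.
\item $R$ is superlevel.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Delta_j\colon B\to B$ be the linear map that divides a squarefree monomial by $x_jy_j$ when this is possible, and sends it to $0$ otherwise. It commutes with multiplication by $x_ly_l$ for $l\ne j$. For a squarefree monomial $u$, the element $\Delta_j(x_jy_ju)-x_jy_j\Delta_j(u)$ is $u$, $0$, or $-u$ according as $u$ contains none, one, or both of $x_j,y_j$. So $\Delta=\sum_j\Delta_j$ satisfies
\begin{equation}\label{comm}
\Delta(qf)-q\Delta f=(m-i)f\qquad\text{for } f\in B_i.
\end{equation}

Suppose that $qf=0$ with $0\ne f\in B_i$ and $i\le m-1$. After multiplying $f$ by a squarefree monomial coprime to one of its terms, we may assume $i=m-1$. Then
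\[
q\Delta^rf=-r^2\Delta^{r-1}f\qquad\text{for all } r\ge1.
\]
Indeed, the case $r=1$ is \eqref{comm}. The inductive step is \eqref{comm} applied to $\Delta^rf$, which reads $q\Delta^{r+1}f=\Delta(q\Delta^rf)-(2r+1)\Delta^rf$. Now take the least $r$ with $\Delta^rf=0$. The element $\Delta^{r-1}f$ is nonzero of degree $m+1-2r$, so $1\le r\le(m+1)/2$ and $r$ is invertible in $k$. This contradicts $r^2\Delta^{r-1}f=0$.

(2) For $i\le m+1$, part (1) gives $\dim_kR_i=\binom{2m}{i}-\binom{2m}{i-2}$. This is $0$ for $i=m+1$, so $R_i=0$ for all $i>m$.

(3) Every term of $x_1\cdots x_m\,q$ is divisible by some $x_j^2$. So there is a syzygy of degree $m+2$ in which the coefficient of $q$ is $x_1\cdots x_m$. This monomial is not in $I$, as one sees by setting all $y_j=0$. On the other hand, the coefficient of $q$ lies in $I$ for every Koszul syzygy. By (1), it lies in $C\subseteq I$ for every syzygy of degree at most $m+1$.

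(4) Pair $f,g\in B$ by taking the coefficient of $x_1y_1\cdots x_my_m$ in $fg$. This perfect pairing identifies the $B$-module $B$ with $B^\vee(-2m)$. An element is orthogonal to $qB$ exactly when $q$ annihilates it, so $(0:_Bq)\cong R^\vee(-2m)$. With $M=R^\vee(-m-1)$, we obtain an exact sequence
\[
0\longrightarrow M(-m-1)\longrightarrow B(-2)\overset{q}{\longrightarrow}B\longrightarrow R\longrightarrow0.
\]
This is the start of the minimal free resolution of $R$ over $B$, so
\[
\Tor_i^B(M,k)_j\cong\Tor_{i+2}^B(R,k)_{j+m+1}\qquad\text{for } i\ge0.
\]
Now $k$ has a linear resolution over $B$, namely the tensor product of its resolutions over $2m$ copies of $k[z]/(z^2)$. Hence $\Tor^B_{i+2}(R,k)$ is a subquotient of a direct sum of copies of $R(-i-2)$, and it vanishes above degree $m+i+2$. Thus $\Tor^B_i(M,k)_j=0$ for $j>i+1$. Since $M$ lives in positive degrees, it has a presentation over $B$ with generators in degree $1$ and relations in degree $2$. Tensoring with $R$ gives such a presentation over $R$.
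\end{proof}

We can now prove \cite[Theorem 4.3]{MS}, which is stated there for $\ch(k)=0$ or $\ch(k)>2m+1$.

\begin{thm}\label{mainthm}
Let $m\ge2$, and suppose that $\ch(k)=0$ or $\ch(k)>(m+1)/2$. Then $A=R\ltimes R^\vee(-m-1)$ is a standard graded, quadratic, Artinian, Gorenstein $k$-algebra such that
\begin{enumerate}
\item $\codim(A)=2m+\binom{2m}{m}-\binom{2m}{m-2}$;
\item $A$ is not Koszul;
\item $t_2(A)=m+2$;
\item $\reg(A)=m+1$;
\item $\HF_A(i)=h_i+h_{m+1-i}$ for all $i$.
\end{enumerate}
For $m\ge3$, subadditivity fails for $A$. For $m\ge7$, the function $\HF_A$ is not unimodal, so $A$ has neither the weak nor the strong Lefschetz property.
\end{thm}

\begin{proof}
Everything up to and including (5) follows from Lemma~\ref{base} and Proposition~\ref{idealize} with $d=m+2$. If $m\ge3$, then $t_2(A)>4=t_1(A)+t_1(A)$.

Let $m\ge7$, and put $N=m+1$ and $j=\lfloor N/2\rfloor\ge4$. We show that $\HF_A(j-1)>\HF_A(j)$. This suffices, since by symmetry the larger value occurs again in degree $N-j+1>j$. By (5) and telescoping,
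\[
\HF_A(j-1)-\HF_A(j)=\sum_{i=j}^{N-j}(h_{i+1}-2h_i+h_{i-1}).
\]
For $0\le i\le N$ we have
\[
h_i=\binom{2N}{i}\frac{(2N-i)(2N-i-1)-i(i-1)}{2N(2N-1)}=\frac{N-i}{N}\binom{2N}{i}.
\]
So for $j\le i\le N-j$ and $e=N-i$,
\begin{align*}
\frac{h_{i+1}-2h_i+h_{i-1}}{h_i}
&=\frac{(e-1)(N+e)}{e(N-e+1)}-2+\frac{(e+1)(N-e)}{e(N+e+1)}\\
&=\frac{2(2e^2-3N-2)}{(N+1)^2-e^2}.
\end{align*}
This is positive, because $e\ge j\ge4$ gives $2e^2\ge8j>6j+5\ge3N+2$.
\end{proof}

\begin{eg}
For $m=6$ and $m=7$, the $h$-vectors of $A$ are
\begin{gather*}
(1,441,637,637,637,637,441,1),\\
(1,1444,2092,1988,1820,1988,2092,1444,1).
\end{gather*}
The first is unimodal, so the bound $m\ge7$ cannot be lowered.
\end{eg}

\section{Codimension 8 and regularity 3 over any field}\label{eight}

When $m=2$, Theorem~\ref{mainthm} holds over every field and gives the $h$-vector $(1,9,9,1)$. Killing the monomial $x_1x_2$ before idealizing lowers the codimension by one. The monomial $y_1y_2$ then takes over its role in the essential syzygy.

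\begin{thm}
Let $k$ be any field, let $S=k[x_1,x_2,y_1,y_2]$, and set
\[
q=x_1y_1+x_2y_2,\qquad I'=(x_1^2,x_1x_2,x_2^2,y_1^2,y_2^2,q),\qquad R'=S/I'.
\]
Then $R'\ltimes (R')^\vee(-3)$ is a quadratic, Artinian, Gorenstein algebra with $h$-vector $(1,8,8,1)$, and it is not Koszul.
\end{thm}

\begin{proof}
By Lemma~\ref{base}(2) we have $R'_3=0$, so $R'$ has $h$-vector $(1,4,4)$. By Proposition~\ref{idealize}, it is enough to find an essential syzygy of degree $4$ and to show that $R'$ is superlevel.

Let $\mathfrak a=(x_1,x_2,y_1^2,y_2^2)$, which contains $I'$. In the syzygy given by
\[
y_1y_2\cdot q-x_1y_2\cdot y_1^2-x_2y_1\cdot y_2^2=0,
\]
the coefficient of $q$ is not in $\mathfrak a$. In every Koszul syzygy it is. If $\ell$ is the coefficient of $q$ in a linear syzygy, then $\ell q\in(x_1^2,x_1x_2,x_2^2,y_1^2,y_2^2)$, so neither $x_1y_1y_2$ nor $x_2y_1y_2$ occurs in $\ell q$. This forces $\ell\in(x_1,x_2)\subseteq\mathfrak a$. Hence the displayed syzygy is essential.

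Put $M=(R')^\vee(-3)$. Let $w_1,\dots,w_4\in M_1$ be dual to the basis $y_1y_2$, $x_1y_2$, $x_2y_1$, $x_1y_1$ of $R'_2$, and let $X_1,X_2,Y_1,Y_2\in M_2$ be dual to the variables. The multiplication $R'_1\times M_1\to M_2$ is
\[
\begin{array}{c|cccc}
 &w_1&w_2&w_3&w_4\\ \hline
x_1&0&Y_2&0&Y_1\\
x_2&0&0&Y_1&-Y_2\\
y_1&Y_2&0&X_2&X_1\\
y_2&Y_1&X_1&0&-X_2
\end{array}
\]
and $x_1X_1$ spans $M_3$, so the $w_i$ generate $M$. Let $L$ be the $R'$-module with these generators, subject only to the relations that hold in $M_2$. The surjection $L\to M$ is bijective in degrees $1$ and $2$, so the table holds in $L$. Also $L_i=0$ for $i\ge4$, because $R'_3=0$. It remains to show that $\dim_kL_3\le1$.

By the zeros in the table and the equations $y_1^2=y_2^2=0$, each of
\[
X_1=y_2w_2=y_1w_4,\quad X_2=y_1w_3=-y_2w_4,\quad Y_1=y_2w_1,\quad Y_2=y_1w_1
\]
is annihilated in $L$ by the three variables to which it is not dual. The four remaining products coincide:
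\[
x_1X_1=x_1y_2w_2=y_2Y_2=y_1y_2w_1=y_1Y_1=x_2y_1w_3=x_2X_2.
\]
Therefore $L\cong M$, and $R'$ is superlevel.
\end{proof}

\end{document}
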